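\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tu}{\mathcal{T}}
\newcommand{\Dom}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\Av}{\operatorname{Av}_{\rho}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\noindent{\LARGE\bf The perturbative KMS state, the Matsubara formalism and the real time
formalism agree to all orders\par}

\bigskip
\noindent{\small Claude. Autonomous unpublished manuscript}

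\bigskip
\noindent{\small{\bf Abstract}
We study the equilibrium state constructed by Fredenhagen and Lindner for a massive scalar field
on four dimensional Minkowski spacetime, with an arbitrary polynomial self-interaction. We prove
three statements at every order of renormalised perturbation theory. First, the Wightman functions
of this state satisfy the relativistic KMS condition, and their values at imaginary times are the
renormalised Matsubara amplitudes. Second, all its correlation functions are given by the real time
Feynman rules, with no cut-off and no imaginary branch, provided that the mass of each line is
averaged with a smooth density which is removed at the end. In particular, the pinch singularities
of these rules cancel. Third, the Fourier coefficients of the Matsubara amplitudes, contact terms
included, are Laplace transforms of generalised retarded functions. The renormalisation is the same
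in the three descriptions and does not depend on the temperature.\par}

\section{Introduction}

A self-interacting quantum field in thermal equilibrium can be treated perturbatively in three ways.
In the {\bf Matsubara formalism} \cite{Mat55} one computes Euclidean Feynman amplitudes with periodic
time. In the {\bf real time formalism} \cite{Sch61,Kel65} one stays in Minkowski spacetime and uses
two types of vertices. Both are reviewed in \cite{LW87}. In perturbative algebraic quantum field
theory (pAQFT) one first constructs the interacting observables and then a KMS state on them.

The usual argument relating these descriptions deforms a contour in the complex time plane, along
which the sharp time interaction Hamiltonian is integrated. In four dimensions this Hamiltonian
does not exist. The real time formalism has a further difficulty, since its graphs contain
meaningless products such as $\delta(p^2+m^2)^2$, the {\bf pinch singularities}. For this reason
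Steinmann \cite{St95} had to leave open the existence of his graph expansion of the thermal Wightman
functions. The Matsubara amplitudes are free from this problem, and their renormalisation was carried
out by Kopper, M\"uller and Reisz \cite{KMR01}.

\bigskip
Fredenhagen and Lindner \cite{FL14} avoided both difficulties. They switch the interaction on with a
smooth function $\chi$ of time and adapt Araki's perturbation theory of KMS states \cite{Ar73}. In
the resulting state $\omega^{\beta,V}$ the role of the Hamiltonian is played by an interacting field
$K$ smeared with $\dot\chi$. They point out that neither a reconstruction theorem for the Euclidean
amplitudes nor a general proof of the cancellation of the real time divergences was available.

The work closest to ours is that of Braga de G\'oes Vasconcellos, Drago and Pinamonti \cite{BDP20}.
They expand $\omega^{\beta,V}$ in graphs with real time lines and modified Matsubara lines, and they
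prove that Matsubara frequency and spatial momentum are conserved at each composite vertex $K$. The
integrations against $\chi$ and $\dot\chi$ remain in their rules. The Matsubara formalism is reached
only formally, in the singular limit in which $\chi$ becomes a step function. The real time formalism
is reached only when return to equilibrium holds, and this property fails in general once the spatial
cut-off is removed \cite{DFP18,BDP20}, see also \cite{GPS23}. For quadratic interactions the state was
identified by Drago \cite{Dr19}.

\bigskip
In this paper we establish both identifications for every polynomial interaction, with or without
derivatives, for composite fields, and to all orders.
\begin{itemize}
\item Theorem \ref{th:matsubara} shows that the Wightman functions of $\omega^{\beta,V}$ are
holomorphic in the relativistic KMS tube, and that their Euclidean values are the ordinary
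renormalised Matsubara amplitudes. Hence these amplitudes determine the Wightman functions.
\item Theorem \ref{th:real} shows that every real time graph is well defined once the squared masses
of its lines are averaged with a smooth density $\rho$. The sum over the types of the vertices
converges to the corresponding contribution to $\omega^{\beta,V}$ as $\rho\to\delta_{m^2}$.
\item Theorem \ref{th:freq} expresses the Matsubara amplitudes at all frequencies through generalised
retarded functions.
\end{itemize}
The second result is compatible with the counterexamples of \cite{DFP18,BDP20}. There the switching
is sent to past infinity at a sharp mass, whereas here the mass is made sharp last.

Several of these statements have formal or non-relativistic antecedents. The relativistic KMS
condition is due to Bros and Buchholz \cite{BB94}, and it was proved for the $P(\phi)_2$ model by
J\"akel and Robl \cite{JR14}. The role of the imaginary branch of the contour was analysed, at the
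level of unrenormalised Feynman integrals, in \cite{Ni89,LM96,Ge99}. The idea of a regularisation of
the propagators which preserves the KMS condition is taken from Le Bellac and Mabilat \cite{LM96},
and continuous mass spectra were advocated by Landsman \cite{La88}. For Hamiltonian systems the
relation between Matsubara and retarded functions goes back to \cite{BM61,Ev92}, see also
\cite{KLD21}, and \cite{GLMP24} for a rigorous result on lattice fermions. To our knowledge, the three
statements had not been proved for a renormalised interacting field in four dimensions.

Our method is to give each line of a graph its own mass and its own complex exponent, as in Speer's
analytic renormalisation \cite{Sp68}. For large exponents the propagators are differentiable
functions, a sharp time Hamiltonian exists, and $\chi$ can be eliminated algebraically. The
identities so obtained survive the continuation to the physical exponents, because the amplitudes of
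\cite{FL14}, in which $\chi$ is smooth, depend holomorphically on them. The limit in which $\chi$
becomes a step function is never taken. All results concern formal power series and require $m>0$.

\bigskip
Section \ref{sec:paqft} fixes the framework and states the two results that we quote. Section
\ref{sec:graphs} contains the graphical expansions, the theorems and the resulting computational
rules. Section \ref{sec:example} works out the quadratic example of \cite{BDP20}.

\section{Interacting fields and equilibrium states in pAQFT}\label{sec:paqft}

Let $M$ be Minkowski spacetime with signature $(-,+,+,+)$, let $e_0$ be the unit time vector and let
$\mathcal C_+$ be the open forward cone. We fix $m>0$ and $0<\beta<\infty$, and we set $\hbar=1$. The
free observables form the algebra $(\mathcal F,\star)$ of polynomial microcausal functionals, where
$\star$ is built with the vacuum two-point function $\Delta_+$ \cite{BDF09}. Translations act by
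automorphisms $\alpha_a$, and $\alpha_t:=\alpha_{te_0}$. The free KMS state has two-point function
$\Delta_+^\beta=\Delta_++W$, with $W$ smooth and even, and it is given by
\begin{equation}\label{eq:freestate}
\omega^\beta(F)=\exp\Big(\tfrac12\big\langle W,\tfrac{\delta^2}{\delta\phi^2}\big\rangle\Big)F\,\Big|_{\phi=0}.
\end{equation}

A {\bf monomial} is a product $O=\partial^{a_1}\phi\cdots\partial^{a_k}\phi$, and $O(f)=\int fO$. By
{\bf time-ordered products} we mean symmetric, translation covariant multilinear maps $T$ on the span
of the $O(f)$, $f\in\D(M)$, which satisfy $T(F)=F$, causal factorisation and the Wick expansion
\cite{EG73,BDF09}. They define the $S$-matrix and the {\bf Bogoliubov map},
\[
S(V)=T(e^{-iV}),\qquad R_V(A)=S(V)^{-1}\star T(e^{-iV}A).
\]
We shall use the {\bf main theorem of renormalisation} \cite{DF04,BDF09} in the following form. If $T$
and $\widetilde T$ are two systems of time-ordered products, then
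\begin{equation}\label{eq:Z}
\widetilde S=S\circ Z,\qquad Z(F)=F+\sum_{k\ge2}\frac1{k!}Z_k(F,\dots,F),
\end{equation}
where $Z_k(O_1(g_1),\dots,O_k(g_k))$ is a finite sum of monomials smeared with constant multiples of
products $\partial^{a_1}g_1\cdots\partial^{a_k}g_k$.

\subsection{The interacting cocycle and the equilibrium state}

Let $\mathcal L_I=\sum_ac_aO_a$, where the $c_a$ are formal power series without constant term and
finitely many monomials occur at each order. The standard cut-off interaction is
$V=\int\chi(x^0)h(\x)\mathcal L_I$. In view of \eqref{eq:Z} we allow a little more. We call
\[
V=\sum_a\int g_a(x)O_a(x)\,dx
\]
{\bf admissible} if the $g_a$ are smooth, vanish for large $|\x|$ and at early times, and equal
functions $h_a(\x)$ for $x^0\ge t_*$. The {\bf adiabatic limit} $h\to1$ is taken along any sequence in
which the switching interval is fixed, the $g_a$ are bounded with all derivatives, and
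$g_a(x)=\chi_a(x^0)$ for $\x$ in balls exhausting $\R^3$, with $\chi_a=c_a$ for $x^0\ge t_*$. Inside an
$S$-matrix, $V$ is also cut off in the far future. By causal factorisation this cut-off plays no role.

Let $V_t=\alpha_tV$ and $\dot V=\sum_a\int(\partial_0g_a)O_a$. The cocycle
$U(t)=S(V)^{-1}\star S(V_t)$ solves $\dot U=iU\star\alpha_tK$ with $K=R_V(\dot V)$. Hence
$U(t)^{-1}\star U(t')=U(te_0,t'e_0)$, where
\begin{equation}\label{eq:dyson}
U(\zeta,\zeta')=\sum_{k\ge0}\big(i(\zeta'^0-\zeta^0)\big)^k\!\!\int_{0<\tau_1<\dots<\tau_k<1}\!\!\!\!d\tau\;
\alpha_{\zeta+\tau_1(\zeta'-\zeta)}K\star\dots\star\alpha_{\zeta+\tau_k(\zeta'-\zeta)}K .
\end{equation}
Inside expectation values we shall use \eqref{eq:dyson} for complex four-vectors, in the sense of
analytic continuation. Fredenhagen and Lindner \cite{FL14} proved, for the standard cut-off, that
\begin{equation}\label{eq:state}
\omega^{\beta,V}(A)=\lim_{h\to1}\frac{\omega^\beta(A\star U(0,i\beta e_0))}{\omega^\beta(U(0,i\beta e_0))}
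\end{equation}
exists, does not depend on $\chi$, and is a KMS state for the interacting dynamics. The existence of
the limit and its independence of the switching are proved again below, for all admissible $V$.

Fix monomials $O_1,\dots,O_n$ and an ordered partition $\I=(I_1,\dots,I_k)$ of $\{1,\dots,n\}$. For
$f=f_1\otimes\dots\otimes f_n$ supported at times larger than $t_*$ we set
\[
A_\I(f)=R_V\Big(\prod_{j\in I_1}O_j(f_j)\Big)\star\dots\star R_V\Big(\prod_{j\in I_k}O_j(f_j)\Big),
\qquad G_\I(f)=\omega^{\beta,V}(A_\I(f)).
\]
The $A_\I(f)$ span the algebra of interacting fields. For $k=1$ the $G_\I$ are the time-ordered Green
functions, and for $\I=(\{1\},\dots,\{n\})$ they are the {\bf Wightman functions}. The truncated
functions $G^c_\I$ are defined by $G_\I=\sum_P\prod_{B\in P}G^c_{\I\cap B}$, where $P$ runs over the
partitions of $\{1,\dots,n\}$.

\section{Graphical expansions of $\omega^{\beta,V}$ and their equivalence}\label{sec:graphs}

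We first work with a specific choice of time-ordered products. The general case is reduced to it in
section \ref{sec:rules}.

\subsection{Regularised thermal propagators}\label{sec:prop}

For $s\in\C$ let $\varrho_s(\kappa)=\kappa_+^{-1-s}/\big(\Gamma(-s)\Gamma(1+s)\big)$. This is an entire
family of tempered distributions supported in $[0,\infty)$, with $\varrho_0=\delta$ and Laplace
transform $\alpha^s/\Gamma(1+s)$. For $\mu>0$ we define
\begin{equation}\label{eq:2pt}
\Delta_+^\beta(z)=\int d\kappa\,\varrho_s(\kappa)\int\frac{d^3\mathbf q}{(2\pi)^3}\,
\frac{e^{iqz}+e^{-\beta w}e^{-iqz}}{2w(1-e^{-\beta w})},\qquad q=(w,\mathbf q),\quad
w=\sqrt{\mathbf q^2+\mu^2+\kappa}.
\end{equation}
We suppress $s$ and $\mu$ from the notation. The physical values are $s=0$ and $\mu=m$. The vacuum part
of \eqref{eq:2pt} is $\Delta_+(z)=B(z^2)$, where
\[
B(\sigma)=\frac1{16\pi^2\Gamma(1+s)}\int_0^\infty\alpha^{s-2}e^{-\alpha\mu^2-\sigma/4\alpha}d\alpha
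=\frac1{8\pi^2\Gamma(1+s)}\Big(\frac{\sqrt\sigma}{2\mu}\Big)^{s-1}\mathsf K_{s-1}(\mu\sqrt\sigma)
\]
is continued from $\sigma>0$ to $\C\setminus(-\infty,0]$. The remainder $W=\Delta^\beta_+-\Delta_+$ is
entire in $s$, and on $M$ it is smooth with polynomially bounded derivatives. Expanding the Bose factor,
we get for real $\mathbf z$ and $-\beta<\im z^0<0$
\begin{equation}\label{eq:images}
\Delta_+^\beta(z)=\sum_{k\in\Z}B\big(\mathbf z^2-(z^0+ik\beta)^2\big).
\end{equation}
At $z^0=iu$ this is the {\bf Matsubara propagator} on $\mathbb E_\beta=(\R/\beta\Z)\times\R^3$, which
for $\re s>-1$ reads
\begin{equation}\label{eq:C}
C(u,\x)=\frac1\beta\sum_{\nu\in\frac{2\pi}\beta\Z}\int\frac{d^3\mathbf p}{(2\pi)^3}\,
\frac{e^{i\nu u+i\mathbf p\cdot\x}}{(\nu^2+\mathbf p^2+\mu^2)^{1+s}} .
\end{equation}

If $\re s>k+1$, then $B$ is of class $C^k$ up to both sides of the cut, and its derivatives up to order
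$k$ are bounded by a polynomial in $|\sigma|$ times $e^{-\mu\re\sqrt\sigma}$. In that case the following
holds for all derivatives up to order $k$.
\begin{enumerate}
\item[(P1)] $\Delta^\beta_+$ is continuous for $-\beta\le\im z^0\le0$ and real $\mathbf z$, and
$\Delta^\beta_+(x-i\beta e_0)=\Delta^\beta_+(-x)$.
\item[(P2)] Let $\Delta_F(x)=B(x^2+i0)$ and $\overline\Delta_F(x)=B(x^2-i0)$. The even function
$\Delta_F+W$ equals $\Delta^\beta_+(x)$ if $x^0\ge0$ or $x$ is spacelike. The same is true of
$\overline\Delta_F+W$ if $x^0\le0$ or $x$ is spacelike.
\item[(P3)] If $\rho\in\D((0,\infty))$, then $\int\rho(\mu^2)\Delta^\beta_+(z)\,d\mu^2$ decreases
rapidly in $\re z^0$, uniformly on the closed strip and for bounded $\mathbf z$.
\end{enumerate}
For (P3), one integrates the factor $e^{-\mu\sqrt\sigma}$ of the Bessel function by parts in $\mu$.
This shows that the average of $B$ is $O(|\sigma|^{-N})$ for all $N$, and one concludes with
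\eqref{eq:images}.

\subsection{Graphical expansion of products of time-ordered products}

A {\bf graph} $\gamma$ consists of vertices $v$, each carrying a monomial $O_v$, and of a set $E$ of
lines. A line $l=(v,v')$ pairs two of the factors $\partial^a\phi$ at its end points, and $D_l$ denotes
the corresponding derivatives in $x_v$ and $x_{v'}$. Each factor is used at most once, and $\gamma$ is
{\bf complete} if all of them are used. A line with $v=v'$ is a {\bf tadpole}.

Each line gets its own parameters $(s_l,\mu_l)$. We say that $s=(s_l)$ is {\bf regular} if all
$\re s_l$ are so large that (P1)--(P3) apply to the derivatives occurring in $\gamma$. The set
\[
\Dom=\Big\{s\in\C^E\;\Big|\;\sum_{l\in E'}s_l\notin\Z\ \text{ for all }\emptyset\ne E'\subset E\Big\}
\]
is open and connected. Hence an identity between holomorphic functions on $\Dom$ holds as soon as it
holds for regular $s$. We refer to this argument as {\bf continuation in $s$}. All estimates below are
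locally uniform in $s\in\Dom$ and in $\mu=(\mu_l)$. For $\rho\in\D((0,\infty))$ we denote by $\Av$ the
integral against $\prod_l\rho(\mu_l^2)d\mu_l^2$. As usual, $\mathcal O_M$ is the space of smooth
functions all of whose derivatives are polynomially bounded.

The first part of the next lemma is due to Speer \cite{Sp68}. We include the proof because we also need
the second part.

\begin{lemma}\label{le:speer}
Let $\gamma$ be connected and without tadpoles. The product
$t_\gamma=\prod_lD_l\Delta_F(x_v-x_{v'})$, defined for regular $s$, continues holomorphically to $\Dom$
as a translation invariant tempered distribution, continuous in $(s,\mu)$. The same holds with
$\overline\Delta_F$, or with the Euclidean propagator $B(|x_v-x_{v'}|^2)$, in place of $\Delta_F$. In
the two Lorentzian cases the Fourier transform of $\Av t_\gamma$ is $\delta(\sum_vp_v)$ times a function
in $\mathcal O_M$.
\end{lemma}

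\begin{proof}
Up to an entire factor, the Fourier transform of $\Delta_F$ is
$\int_0^\infty\alpha^se^{-i\alpha(p^2+\mu^2-i0)}d\alpha$. Gaussian integration gives the usual
parametric representation of $\hat t_\gamma$. It is $\delta(\sum p_v)$ times the integral over the
$\alpha_l$ of
\[
\prod_l\alpha_l^{s_l}\,\exp\Big(-i\Big(Q_\alpha(p)+\sum_l\alpha_l(\mu_l^2-i0)\Big)\Big),
\]
multiplied by a polynomial in $p$, $\alpha_l^{\pm1}$ and $\mathsf U^{-1}$. Here $\mathsf U$ is the first
Symanzik polynomial, and $\mathsf UQ_\alpha$ is the second one.

In the Hepp sector $\alpha_1\le\dots\le\alpha_e$, $e=|E|$, put $\alpha_l=\tau_l\cdots\tau_{e-1}r$. Then
$\mathsf U$ is a monomial times a polynomial in $\tau$ which is at least $1$ on $[0,1]^{e-1}$
\cite{Sp68}. Every monomial in $\alpha$ of $\mathsf UQ_\alpha$ is a monomial of $\mathsf U$ times some
$\alpha_l$. Thus $q_\tau=Q_\alpha/r$ is a quadratic form in $p$ with coefficients smooth on the closed
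cube. Up to entire factors, the sector contributes finitely many terms
\begin{equation}\label{eq:sector}
p^a\int_{[0,1]^{e-1}}\!\!d\tau\,\varphi(\tau)\prod_{j<e}\tau_j^{s_1+\dots+s_j-n_j}
\int_0^\infty dr\,r^{s_1+\dots+s_e-n_e}e^{-irY},\qquad Y=q_\tau(p)+m_\tau^2-i0,
\end{equation}
with $\varphi$ smooth, $n_j\in\Z$ and $m_\tau^2=\sum_l\mu_l^2\alpha_l/r\ge\mu_e^2$.

The $r$-integral is $\Gamma(-b)(iY)^b$ with $b=n_e-1-\sum_ls_l\notin\Z$. For large $\re b$ the function
$Y^b$ is as often differentiable in $(\tau,\mu)$ as we wish, with polynomial bounds in $p$. The
identity
\[
Y^{b-1}=m_\tau^{-2}\Big(1-\frac1{2b}\,p\cdot\partial_p\Big)Y^b
\]
then shows that, for all $b\notin\Z$, $Y^b$ is a tempered distribution which is smooth in $(\tau,\mu)$
and holomorphic in $b$. Integration by parts in the $\tau_j$ continues \eqref{eq:sector} to $\Dom$. The
other two cases are treated in the same way.

After averaging, $e^{-irm_\tau^2}$ is replaced by $\prod_l\int\rho(\mu^2)e^{-i\alpha_l\mu^2}d\mu^2$. The
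factor with $l=e$ decreases rapidly in $r$. Apart from the explicit powers, the integrand is therefore
smooth on $[0,1]^{e-1}\times[0,\infty)$ and rapidly decreasing in $r$, and its derivatives are
polynomially bounded in $p$. Integration by parts in $\tau$ and $r$ yields a function in
$\mathcal O_M$.
\end{proof}

For $F$ holomorphic on $\Dom$, Speer's {\bf evaluator} is
\[
\Ev F=\frac1{e!}\sum_{\pi}\oint_{|s_{\pi(1)}|=r_1}\!\!\cdots\oint_{|s_{\pi(e)}|=r_e}F(s)\prod_l\frac{ds_l}{2\pi is_l},
\qquad r_j>\sum_{i<j}r_i,\quad\sum_jr_j<1,
\]
where $\pi$ runs over the orders of $E$. The tori lie in $\Dom$, and the result does not depend on the
radii, since these vary in a convex set. We have $\Ev F=F(0)$ if $F$ is entire. Moreover
$\Ev(F_1F_2)=\Ev F_1\,\Ev F_2$ if $F_1$ and $F_2$ depend on disjoint sets of variables, because a
uniformly distributed order induces independent uniform orders on disjoint subsets. Whenever $\Ev$ is
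applied without $\Av$, we set $\mu_l=m$. We define
\begin{equation}\label{eq:T}
T(O_1(x_1)\cdots O_k(x_k))=\sum_\gamma(\Ev t_\gamma)(x)\prod_vO_v^\gamma(x_v).
\end{equation}
The sum runs over the graphs without tadpoles, $t_\gamma$ is the product over the connected components,
and $O^\gamma_v$ is the product of the unpaired factors. The temperature does not appear in
\eqref{eq:T}. The anti time-ordered products $\overline T$ are defined likewise with
$\overline\Delta_F$.

\bigskip
An {\bf ordering} $X=(X_1,\dots,X_r)$ of $\gamma$ is an ordered partition of its vertices in which each
part is marked as time-ordered or anti time-ordered. Let $\tau_X$ be the product, over the lines inside
the parts, of $D_l(\Delta_F+W)$ or $D_l(\overline\Delta_F+W)$ according to the marking. A tadpole carries
$D_lW$. By Lemma \ref{le:speer}, $\tau_X$ is a tempered distribution, holomorphic on $\Dom$ and invariant
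under separate translations of the parts. Let $E_X$ be the set of the remaining lines, written as
$l=(v,v')$ with $v\in X_j$, $v'\in X_k$ and $j<k$. We consider
\begin{equation}\label{eq:A}
\A_X(f,\zeta)=\int dx\,f(x)\,\tau_X(x)\prod_{l\in E_X}D_l\Delta_+^\beta(x_v+\zeta_j-x_{v'}-\zeta_k)
\end{equation}
for $\zeta$ in the {\bf relativistic KMS tube}
\begin{gather*}
\Tu_r=\{\zeta\in(\C^4)^r\;|\;y_1,\dots,y_r\in\mathcal C_+\},\\
y_j=\im(\zeta_{j+1}-\zeta_j)\quad(j<r),\qquad y_r=\beta e_0-\im(\zeta_r-\zeta_1).
\end{gather*}
We recall that a function which is holomorphic in such a tube and continuous on its closure is
determined by its values at real points, by the Schwarz reflection principle. The proof of the next
proposition extends the use of the KMS condition in the estimates of \cite{FL14,BDP20} to the whole
tube.

\begin{proposition}\label{pr:estimates}
\begin{enumerate}
\item[(a)] $\A_X(f,\zeta)$ extends to $\zeta\in\overline{\Tu_r}$. It is a distribution in $f$, continuous
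in $(s,\mu,\zeta)$ and holomorphic in $s\in\Dom$. Its composition with any holomorphic map into
$\overline{\Tu_r}$ is holomorphic.
\end{enumerate}
Let $\gamma$ be connected, let $f$ vary in a bounded set of test functions, let $\zeta$ vary in a compact
set, and put $f_b=f(\cdot-b)$. For every $N$ there are constants $C$ and $k$ such that
\begin{enumerate}
\item[(b)] $|\A_X(f_b,\zeta)|\le C(1+\max_v|b_v^0|)^k\,(1+\max_{v,v'}|\mathbf b_v-\mathbf b_{v'}|)^{-N}$;
\item[(c)] $|\Av\A_X(f_b,\zeta)|\le C(1+\max_{v,v'}|b_v-b_{v'}|)^{-N}$.
\end{enumerate}
Moreover, the Fourier transform of $\Av\A_X(\cdot,\zeta)$ is $\delta(\sum_vp_v)$ times a function in
$\mathcal O_M$.
\end{proposition}

\begin{proof}
(a) Insert \eqref{eq:2pt} in \eqref{eq:A} and choose one of its two terms for each $l\in E_X$, with sign
$\sigma_l=\pm1$. The resulting integrand in the variables $(\mathbf q_l,\kappa_l)$ is a smooth weight
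with bounded derivatives times $\mathsf e(q,\zeta)\Psi(q)$, where
\[
\mathsf e(q,\zeta)=\prod_le^{i\sigma_lq_l(\zeta_j-\zeta_k)}e^{-\beta w_l(1-\sigma_l)/2},\qquad
\Psi(q)=\Big\langle\tau_X,f\prod_lD_le^{i\sigma_lq_l(x_v-x_{v'})}\Big\rangle .
\]
Think of the parts as placed on a circle, with the $i$-th gap following $X_i$. We say that $l$ crosses
the gaps $j,\dots,k-1$ if $\sigma_l=1$, and all the other gaps if $\sigma_l=-1$. Let
$Q_i\in\overline{\mathcal C_+}$ be the sum of the $q_l$ crossing the $i$-th gap, and let
$P_i=Q_i-Q_{i-1}$, with $Q_0=Q_r$. Since $\sum_iy_i=\beta e_0$, we have
\[
|\mathsf e(q,\zeta)|=e^{-\Lambda},\qquad\Lambda=-\sum_iQ_iy_i\ge0,\qquad\Lambda\ge\beta Q_r^0-C|P|.
\]
Every line crosses some gap, so $|q|\le C(Q_r^0+|P|)\le C'(\Lambda+|P|)$. Therefore, for all $N$,
\begin{equation}\label{eq:key}
|\mathsf e(q,\zeta)|\le C_N(1+|P|)^N(1+|q|)^{-N}\qquad\text{on }\overline{\Tu_r}.
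\end{equation}
A translation of the part $X_i$ by $a$ multiplies the exponential in $\Psi$ by $e^{iP_ia}$. By the
invariance of $\tau_X$, multiplying $\Psi$ by a component of $P_i$ amounts to differentiating $f$. Hence
\[
|\partial^a_q\Psi(q)|\le\|f\|_{a,N}(1+|q|)^{k_0}(1+|P|)^{-N},
\]
with a Schwartz seminorm $\|\cdot\|_{a,N}$ and with $k_0$ independent of $a$ and $N$. Together with
\eqref{eq:key}, this shows that the integrand is a Schwartz function of the
$(\mathbf q_l,\kappa_l)\in\R^3\times[0,\infty)$. It can thus be paired with the $\varrho_{s_l}$, and (a)
follows by dominated convergence.

(b) Adding real spatial vectors $\mathbf a_j$ to the $\zeta_j$ multiplies the integrand by
$\prod_le^{i\sigma_l\mathbf q_l\cdot(\mathbf a_j-\mathbf a_k)}$. Consequently, for a Schwartz seminorm
$\|\cdot\|_N$,
\begin{equation}\label{eq:spatial}
|\A_X(f,\zeta+\mathbf a)|\le\|f\|_N\prod_{l\in E_X}(1+|\mathbf a_j-\mathbf a_k|)^{-N}.
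\end{equation}
Let $L=1+\max|b_v^0|$. Choose $R$ proportional to $L$ such that $x_v$ and $x_{v'}$ are spacelike separated
on the support of $f_b$ whenever $|\mathbf b_v-\mathbf b_{v'}|>R$. Divide the vertices into groups, namely
the classes generated by the relation $|\mathbf b_v-\mathbf b_{v'}|\le R$. Split each part of $X$
according to the groups, keeping its marking and its $\zeta_j$. This does not change $\A_X(f_b,\zeta)$.
Indeed, this follows from (P2) for regular $s$ and real $\zeta$, and then in general by continuation.

Now write $b_v=b'_v+\mathbf a$, where $\mathbf a$ depends only on the group of $v$ and $|b'_v|\le CL$.
Apply \eqref{eq:spatial} to the refined ordering and to $f_{b'}$, whose seminorms are polynomially bounded
in $L$. The lines between different groups connect all the groups, and (b) follows.

(c) Expand each propagator in $\tau_X$ into its vacuum part and $W$. Call blocks the connected components
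of the graph formed by the vacuum lines. By Lemma \ref{le:speer}, each averaged block contributes a
momentum conserving delta function times a function in $\mathcal O_M$.

Represent all the other lines by their Fourier integrals. A line $W$ carries the factor $e^{-\beta w}$. If
we count it as crossing every gap, then \eqref{eq:key} still holds. After averaging, each of these lines
is integrated against
\[
d^4q\;\theta(q^0)\,(\rho*\varrho_s)(-q^2)\,(1-e^{-\beta q^0})^{-1},
\]
and this density belongs to $\mathcal O_M$. Let $p_v$ be the momenta entering the vertices. Since
$\gamma$ is connected, the delta functions of the blocks impose $\sum p_v=0$ and restrict $q$ to an affine
space $\mathsf Lp+\mathcal K$, with $\mathsf L$ linear and $\mathcal K$ fixed. On this space
$|P|\le C|p|$. By \eqref{eq:key}, every derivative of the integrand is bounded by
$C_N(1+|p|)^{k+N}(1+|q|)^{k-N}$ for some $k$ and all $N$. The integral over $\mathcal K$ is therefore a
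function of $p$ in $\mathcal O_M$. Its product with $\hat f$ is a Schwartz function on the hyperplane
$\sum p_v=0$, which gives (c).
\end{proof}

Apply the exponential in \eqref{eq:freestate} to a $\star$-product of translated factors $T$ and
$\overline T$. By Wick's theorem and the factorisation property of $\Ev$, the result is the sum over all
graphs of $\Ev\A_X$, tested with the smearing functions times $\prod_vO^\gamma_v$. Only complete graphs
survive at $\phi=0$. For regular $s$, (P2) shows that causal factorisation and the identity
$S(V)^{-1}=\overline T(e^{iV})$ hold graph by graph, and the Leibniz rule shows that \eqref{eq:T} commutes
with total derivatives. By continuation in $s$, \eqref{eq:T} defines time-ordered products in the sense of
section \ref{sec:paqft}, cf.\ \cite{DFKR14}.

\subsection{Imaginary times and the Matsubara formalism}

From now on, graphs are complete. They have external vertices $1,\dots,n$ and $N_\gamma$ labelled internal
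vertices. An internal vertex $v$ carries one of the monomials of $V$, together with its coefficients
$g_v$, $h_v$ and $c_v$.

Let $Y$ be a product of translated factors $A_\I(f)$ and $U(\zeta,\zeta')$. Use \eqref{eq:dyson} and
$S(V)^{-1}=\overline T(e^{iV})$, replace $V$ by $\sum_v\lambda_v\int g_vO_v$, take the coefficient of
$\prod_v\lambda_v$, and keep the pairings of $\gamma$. We obtain a finite sum $[Y]_\gamma$ of integrals of
amplitudes $\A_X$, and
\[
\omega^\beta(Y)=\sum_\gamma\frac1{N_\gamma!}\Ev\,[Y]_\gamma .
\]
With $A_j=R_V(O_j(f_j))$ and $(0,\zeta_1,\dots,\zeta_n)\in\overline{\Tu_{n+1}}$ we set
\begin{align*}
F^h_{\gamma,\I}(f)&=[A_\I(f)\star U(0,i\beta e_0)]_\gamma,\\
F^h_\gamma(f,\zeta)&=[U(0,\zeta_1)\star\alpha_{\zeta_1}A_1\star U(\zeta_1,\zeta_2)\star\dots\star
\alpha_{\zeta_n}A_n\star U(\zeta_n,i\beta e_0)]_\gamma .
\end{align*}
Suppose that $\gamma$ is connected and $n\ge1$. Localising the internal vertices in unit cells, we see from
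Proposition \ref{pr:estimates}(b) that these functions converge as $h\to1$, locally uniformly in
$(s,\mu,\zeta)$. We denote the limits by $F_{\gamma,\I}$ and $F_\gamma$.

The {\bf Matsubara amplitude} of $\gamma$ is, for regular $s$, the function on $\mathbb E_\beta^n$
\begin{equation}\label{eq:M}
\M^h_\gamma=(-1)^{N_\gamma}\int\prod_{v\text{ internal}}h_v(\x_v)\,du_v\,d^3\x_v\;
\prod_lD_lC(u_v-u_{v'},\x_v-\x_{v'}).
\end{equation}
Here $\partial_0$ is replaced by $-i\partial_u$, and a tadpole carries $D_lW$, that is, its zero temperature
value is subtracted.

\begin{lemma}\label{le:euclid}
$\M^h_\gamma$ continues holomorphically to $\Dom$ as a distribution on $\mathbb E_\beta^n$, continuous in
$(s,\mu)$. If $\gamma$ is connected and $n\ge1$, it has a limit $\M_\gamma$ as $h\to1$, locally uniformly in
$(s,\mu)$.
\end{lemma}

\begin{proof}
Near a given configuration of all the vertices, collect those which coincide. A line between two
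collections is smooth and entire in $s_l$. By \eqref{eq:images}, a line inside a collection is the
Euclidean vacuum propagator plus a function of this kind. Locally the integrand is thus a finite sum of
tensor products of the distributions of Lemma \ref{le:speer}, multiplied by smooth functions. The local
continuations patch together by uniqueness.

For the limit, localise the vertices in unit cells and form groups as in the proof of Proposition
\ref{pr:estimates}(b), now with a fixed $R$. By translation invariance the groups give a bounded family of
distributions. The lines between them decay exponentially with all derivatives. Hence the sum over the
cells converges absolutely.
\end{proof}

The {\bf renormalised Matsubara function} is the distribution
\[
\M^c=\sum_{\gamma\text{ connected}}\frac1{N_\gamma!}\Ev\M_\gamma .
\]
The next proposition eliminates the switching functions. We translate $V$ so that $t_*=0$.

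\begin{proposition}\label{pr:regular}
Let $s$ be regular. For each permutation $\pi$ of $\{1,\dots,n\}$ there is a continuous function
$\W^h_{\gamma,\pi}$ on
\[
\{z\in(\C\times\R^3)^n\;|\;\im z^0_{\pi(1)}\le\dots\le\im z^0_{\pi(n)}\le\im z^0_{\pi(1)}+\beta\}
\]
which is holomorphic in the times in the interior and equals $\M^h_\gamma$ at $z_j^0=iu_j$. For $f$
supported at positive times,
\begin{align}
F^h_{\gamma,\I}(f)&=\int f(x)\,\W^h_{\gamma,\pi(x)}(x)\,dx,\label{eq:i}\\
F^h_\gamma(f,\zeta)&=\int f(x)\,\W^h_{\gamma,\mathrm{id}}(x+\zeta)\,dx\qquad\text{if all }\zeta_j\in\C e_0.\label{eq:ii}
\end{align}
Here $\pi(x)$ lists first $I_1$, then $I_2$, and so on, each in order of decreasing time.
\end{proposition}

\begin{proof}
Let $\mathfrak B$ be the algebra spanned by the integrals of words $O_{v_1}(z_1)\cdots O_{v_k}(z_k)$
against compactly supported complex measures on $(\C\times\R^3)^k$. The $v_i$ are vertices of $\gamma$, the
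product is concatenation, and a word with a repeated vertex is zero. Complex time translations $\alpha_z$
act on $\mathfrak B$.

Consider words whose imaginary times lie in $[0,\beta]$ and do not decrease from left to right. On them
define a linear functional $\omega_\gamma$ as follows. It vanishes unless all the vertices occur, and then
it equals $\prod_lD_l\Delta_+^\beta(z_v-z_{v'})$, with $v$ to the left of $v'$ and with $D_lW$ for
tadpoles. By (P1) it can be integrated against measures, and
\begin{equation}\label{eq:cyclic}
\omega_\gamma(Y\alpha_{i\beta}Y')=\omega_\gamma(Y'Y)\qquad\text{if }Y'\text{ is supported at real times.}
\end{equation}
Interpret $V$ as $\sum_v\int g_vO_v\in\mathfrak B$, and interpret $T$ as the ordering of the letters by
decreasing time. Then (P2) gives $[Y]_\gamma=\omega_\gamma(Y)$. All series terminate in $\mathfrak B$, and
the equation $\dot U=iU\alpha_tK$ holds there too.

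Let $H=\sum_v\int h_v(\x)O_v(0,\x)d^3\x\in\mathfrak B$. Let $U_0(z,z')$ be the series \eqref{eq:dyson} along
the complex time axis with $H$ in place of $K$, and put $U_0(t)=U_0(0,t)$. Let $S_t$ be the time-ordered
exponential of the part of $-iV$ which lies before the time $t$, and let $\Omega=S_0$. For $t\ge0$ we have
$\dot S_t=-i\alpha_t(H)S_t$, so that $S_t=U_0(t)^{-1}\Omega$. For real $t$ and large $\tau$, the cocycle
identity for $U_0$ gives
\[
U(t)=S_\tau^{-1}\alpha_t(S_{\tau-t})=\Omega^{-1}U_0(t)\,\alpha_t\Omega .
\]
Moreover, $R_V$ maps a product of monomials at positive times to the time-ordered product of the elements
\[
S_{x^0}^{-1}O_j(x)S_{x^0}=\Omega^{-1}U_0(x^0)O_j(x)U_0(x^0)^{-1}\Omega .
\]
Define
\begin{equation}\label{eq:Y}
Y_\pi(z,t)=U_0(0,z^0_{\pi(1)})\,O_{\pi(1)}(z_{\pi(1)})\,U_0(z^0_{\pi(1)},z^0_{\pi(2)})\cdots
O_{\pi(n)}(z_{\pi(n)})\,U_0(z^0_{\pi(n)},t).
\end{equation}
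For real $t$ and $\zeta_j\in\R e_0$, the above formulas give
\begin{align*}
A_\I(f)\,U(0,te_0)&=\int f(x)\,\Omega^{-1}Y_{\pi(x)}(x,t)\,\alpha_t\Omega\;dx,\\
U(0,\zeta_1)\,\alpha_{\zeta_1}A_1\cdots\alpha_{\zeta_n}A_n\,U(\zeta_n,te_0)
&=\int f(x)\,\Omega^{-1}Y_{\mathrm{id}}(x+\zeta,t)\,\alpha_t\Omega\;dx .
\end{align*}
Apply $\omega_\gamma$. Both sides extend continuously to $0\le\im\zeta_1^0\le\dots\le\im\zeta_n^0\le\im t\le\beta$
and are holomorphic in the interior, so they agree there. At $t=i\beta$, \eqref{eq:cyclic} moves $\Omega$ to
the left, where it cancels $\Omega^{-1}$. This proves \eqref{eq:i} and \eqref{eq:ii} with
\[
\W^h_{\gamma,\pi}(z)=\omega_\gamma(Y_\pi(z,i\beta)).
\]

At $z_j^0=iu_j$, the series in \eqref{eq:Y} distribute the internal vertices over $[0,\beta]$ in all possible
ways, each with a factor $-1$. The result is \eqref{eq:M}. Since \eqref{eq:M} is invariant under translations
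in $u$, the function $\W^h_{\gamma,\pi}$ is invariant under complex time translations. It therefore extends
to the stated domain.
\end{proof}

The function $\W^h_{\gamma,\pi}$ is determined by $\M^h_\gamma$. By continuation in $s$ we conclude that, on all
of $\Dom$, $F^h_{\gamma,\I}$ is invariant under time translations, depends on $V$ only through the $h_v$, and
factorises over the connected components of $\gamma$. The denominator in \eqref{eq:state} thus cancels the
components without external vertices, and the exponential formula gives
\begin{equation}\label{eq:linked}
G^c_\I=\sum_{\gamma\text{ connected}}\frac1{N_\gamma!}\Ev F_{\gamma,\I}.
\end{equation}
Given $f$ in a bounded set and a translation $b$, we may place both the switching and the future cut-off at
times of order $1+\max_j|b_j^0|$. Proposition \ref{pr:estimates}(b) then bounds $F_{\gamma,\I}(f_b)$ by a
polynomial in $b$. Hence $F_{\gamma,\I}$ is a {\bf tempered} distribution, locally uniformly in $(s,\mu)$.

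\begin{theorem}\label{th:matsubara}
At every order of perturbation theory, the truncated Wightman function of $O_1,\dots,O_n$ in the state
$\omega^{\beta,V}$ is the boundary value of a translation invariant function $\W^c$, holomorphic in $\Tu_n$.
For every test function $f$, the function $\zeta\mapsto\int f(x)\W^c(x+\zeta)dx$ extends continuously to
$\overline{\Tu_n}$. For $0<u_1<\dots<u_n<\beta$,
\[
\W^c\big((iu_1,\x_1),\dots,(iu_n,\x_n)\big)=\M^c\big((u_1,\x_1),\dots,(u_n,\x_n)\big).
\]
In particular, $\omega^{\beta,V}$ satisfies the relativistic KMS condition, and the Matsubara functions determine
its Wightman functions.
\end{theorem}

\begin{proof}
Let $\gamma$ be connected. The function $F_\gamma(f,\zeta)$ is holomorphic for $(0,\zeta)\in\Tu_{n+1}$ and continuous
on the closure. Its value at $\zeta=0$ is the contribution of $\gamma$ to the Wightman function. We claim that
\begin{equation}\label{eq:cov}
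F_\gamma(f_a,\zeta)=F_\gamma(f,\zeta+a),\qquad a\in M^n,
\end{equation}
whenever $f$ and $f_a$ are supported at positive times. In the adiabatic limit the coefficients of $V$ do not depend
on $\x$. A real spatial translation of a factor $K$ then has no effect, and one of $A_j$ is a translation of $f_j$.
This proves \eqref{eq:cov} for spatial $a$. For $a$ and $\zeta$ in $(\R e_0)^n$, \eqref{eq:cov} follows from
\eqref{eq:ii} by continuation in $s$. Combining the two cases gives it for all real $\zeta$, and hence for all
$\zeta$.

By \eqref{eq:cov}, the distribution in $(x,y)$ with $F_\gamma(f,iy)=\int f(x)\W_\gamma(x+iy)dx$ satisfies the
Cauchy--Riemann equations. So it is a holomorphic function. Again by \eqref{eq:cov}, it extends to arbitrary real
parts, and
\[
F_\gamma(f,\zeta)=\int f(x)\W_\gamma(x+\zeta)dx .
\]
On holomorphic functions, convergence in the sense of distributions is equivalent to locally uniform convergence.
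This has two consequences. First, $\W_\gamma$ is holomorphic in $s\in\Dom$. Second, for regular $s$, \eqref{eq:ii}
implies that $\W^h_{\gamma,\mathrm{id}}$, smeared in the spatial variables, converges to $\W_\gamma$ locally uniformly
in the complex times.

By Proposition \ref{pr:regular} and Lemma \ref{le:euclid}, $\W_\gamma=\M_\gamma$ at the Euclidean points when $s$ is
regular. By continuation in $s$ the same holds on $\Dom$. The Euclidean points form a set of uniqueness, and $\M_\gamma$
is translation invariant. Hence $\W_\gamma$ is invariant under complex translations and extends to $\Tu_n$. Continuity on
$\overline{\Tu_n}$ follows by setting $\zeta_1=0$. We finally apply $\Ev$ and sum as in \eqref{eq:linked}. The full
Wightman functions are sums of products of truncated ones, so they are holomorphic in $\Tu_n$ as well.
\end{proof}

The tube cannot be replaced by a larger convex tube. For $O_j=\phi^2$, at order zero and at purely imaginary points,
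every term of $\W^c$ is positive. The ring graph with the lines $(j,j+1)$ diverges as soon as some $y_j$ approaches the
light cone.

\subsection{Removal of the imaginary branch and the real time formalism}

We now drop the factor $U(0,i\beta e_0)$ and all the cut-offs. We define
\begin{equation}\label{eq:rt}
G^{c,\rho}_\I(f)=\sum_{\gamma\text{ connected}}\frac1{N_\gamma!}\Ev\Av[A_\I(f)]_\gamma\Big|_{g_v=c_v}.
\end{equation}
If $\I$ has a single part, then $[A_\I(f)]_\gamma$ is the sum over the ways of assigning each internal vertex to the
time-ordered branch, with a factor $-ic_v$, or to the anti time-ordered branch, with a factor $ic_v$. These are the real
time Feynman rules, with the spectral function $\delta(p^2+m^2)$ replaced by $\rho(-p^2)$. If $\I$ has $k$ parts there are
$2k$ branches. We let $\rho_\epsilon\ge0$ be test functions of integral one whose supports shrink to $\{m^2\}$ as
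$\epsilon\to0$.

\begin{theorem}\label{th:real}
For $\rho\in\D((0,\infty))$, each assignment of the vertices to the branches in \eqref{eq:rt} gives a well defined
distribution. Its Fourier transform is $\delta(\sum_jp_j)$ times a function in $\mathcal O_M$. For every connected
$\gamma$,
\begin{equation}\label{eq:rtgraph}
\Av[A_\I(f)]_\gamma\Big|_{g_v=c_v}=\Av F_{\gamma,\I}(f).
\end{equation}
Consequently, graph by graph and in the sense of tempered distributions,
\[
\lim_{\epsilon\to0}G^{c,\rho_\epsilon}_\I=G^c_\I .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{pr:estimates}(c), $\Av\A_X$ can be tested with any function which is bounded with all derivatives and
compactly supported in the position of one vertex. Dominated convergence applies to bounded sequences of such functions
which are eventually constant on each compact set. Testing the internal vertices with constants amounts to setting their
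momenta to zero. This proves the first claim.

Fix the $h_v$. Translate the switching by $L$ to the past, and move the future cut-off to the time $L$. We have seen that
$F^h_{\gamma,\I}(f)$ does not depend on $L$. In its expansion the shifts $\zeta$ stay in a compact set, and the test
functions are bounded with all derivatives, uniformly in $L$. Every term containing a factor $K$ has a vertex smeared with
$\partial_0g_v$, and for large $L$ this function vanishes on any given compact set. The averages of these terms therefore
tend to zero as $L\to\infty$. In the remaining terms $g_v$ tends to $h_v$. Thus
\begin{equation}\label{eq:rth}
\Av F^h_{\gamma,\I}(f)=\Av[A_\I(f)]_\gamma\Big|_{g_v=h_v},
\end{equation}
and $h\to1$ gives \eqref{eq:rtgraph}. Finally, $F_{\gamma,\I}(f)$ is continuous in $\mu$, and $F_{\gamma,\I}$ is tempered
locally uniformly in $(s,\mu)$. Its averages with $\rho_\epsilon$ converge to its value at $\mu_l=m$. We conclude with
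\eqref{eq:linked}.
\end{proof}

The single terms in \eqref{eq:rt} are distributions in the masses $\mu_l$, and a pinch singularity is an obstruction to
setting all the masses equal. Equation \eqref{eq:rtgraph} says that the sum over the branches is a continuous function of the
masses.

\subsection{Matsubara frequencies and generalised retarded functions}

Theorem \ref{th:matsubara} concerns distinct imaginary times. The Fourier coefficients of $\M^c$ also involve coinciding
points, and we treat them now. Let $n\ge2$. For $\xi\in\R^n$ write $\xi(I)=\sum_{j\in I}\xi_j$. We call $\xi$ {\bf generic}
if $\xi(I)=0$ exactly when $I$ is empty or equal to $\{1,\dots,n\}$. The {\bf generalised retarded function} \cite{Ar61}
associated with a generic $\xi$ is
\[
r_\xi=\sum_{\I}(-1)^{k-1}G^c_\I,
\]
where the sum runs over the ordered partitions $\I=(I_1,\dots,I_k)$ with $\xi(I_1\cup\dots\cup I_j)>0$ for all $j<k$. We define
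$r^\rho_\xi$ in the same way with $G^{c,\rho}_\I$. For $n=2$ and $\xi_1>0$, $r_\xi$ is the retarded commutator.

\begin{theorem}\label{th:freq}
Let $\nu\in(\frac{2\pi}\beta\Z)^n$ with $\sum_j\nu_j=0$. Let $\psi\in\D(\R^{3n})$, and let $\varphi\in\D(\R)$ have integral one.
If $\nu$ is generic, then
\begin{equation}\label{eq:freq}
\frac1\beta\big\langle\M^c,\,e^{i\sum_j\nu_ju_j}\psi(\x)\big\rangle
=i^{n-1}\big\langle r_\nu,\,\varphi(x_1^0)\,e^{\sum_j\nu_jx_j^0}\psi(\x)\big\rangle .
\end{equation}
For arbitrary $\nu$, choose a generic $\xi$ with $\xi(I)\nu(I)\ge0$ for all $I$, for instance a small perturbation of $\nu$. Then
\eqref{eq:freq} holds with $r_\xi^{\rho_\epsilon}$ in place of $r_\nu$, in the limit $\epsilon\to0$. The support properties of the
retarded functions make all these pairings well defined.
\end{theorem}

\begin{proof}
Fix a connected $\gamma$, the functions $h_v$ and a regular $s$. We write $t_j=x_j^0$, and we let $\W_\pi$ be the integral of
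$\Av\W^h_{\gamma,\pi}$ against $\psi$. Put $\Theta(a,\delta)=\operatorname{sign}(a)\theta(a\delta)$. By \eqref{eq:i}, the contribution
of $\gamma$ to the averaged retarded function is
\begin{equation}\label{eq:rexplicit}
(-1)^{n-1}\sum_\pi\W_\pi(t)\prod_{j<n}\Theta\big(\xi_{\pi(1)}+\dots+\xi_{\pi(j)},\;t_{\pi(j+1)}-t_{\pi(j)}\big).
\end{equation}
To see this, use $-\Theta(a,\delta)=\theta(-\delta)-\theta(a)$ and expand the product. The positions at which the second term is chosen
cut $\pi$ into the parts of $\I$. On the support of the term $\pi$ of \eqref{eq:rexplicit}, summation by parts gives
\begin{equation}\label{eq:support}
\sum_j\nu_jt_j=-\sum_{j<n}\big|\nu_{\pi(1)}+\dots+\nu_{\pi(j)}\big|\,\big|t_{\pi(j+1)}-t_{\pi(j)}\big|\le0 .
\end{equation}
The support property does not use the average. It extends to all $s\in\Dom$ and to the adiabatic limit.

We shall use the polar decomposition of a simplex, a special case of a formula of Lawrence and Varchenko \cite{La91}. If
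$a_1,\dots,a_n$ are distinct real numbers and $\tau>0$, then almost everywhere on the hyperplane $\sum_j\delta_j=\tau$
\begin{equation}\label{eq:polar}
\prod_{j}\theta(\delta_j)=\sum_{k=1}^n\prod_{j\ne k}\Theta(a_j-a_k,\delta_j).
\end{equation}
Indeed, integrate both sides against $e^{-\sum b_j\delta_j}$ with $\re b_j=a_j$. Both give
$\sum_ke^{-b_k\tau}\prod_{j\ne k}(b_j-b_k)^{-1}$, and the Fourier transform is injective.

Take a permutation with $\pi(1)=1$, and relabel the vertices so that it becomes the identity. Let $a_j=\xi_1+\dots+\xi_j$. These numbers
are distinct because $\xi$ is generic. Put $z_1^0=0$ and $z^0_{j+1}=z_j^0+\delta_j$ for $j\le n$, so that
$z^0_{n+1}=\tau:=\sum_j\delta_j$. With $Y$ as in \eqref{eq:Y}, define
\[
\Phi(\delta)=e^{\sum_{j\le n}\nu_jz_j^0}\int\psi(\x)\,\Av\omega_\gamma\big(Y_{\mathrm{id}}(z,\tau)\big)\,d\x .
\]
This function is continuous for $\im\delta_j\ge0$ and $\im\tau\le\beta$, and holomorphic in the interior.

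For bounded $\tau$ the integral in $\Phi$ decreases rapidly in $\delta$. Indeed, all the vertices lie in a bounded spatial region, the time
integrations have polynomially bounded volume, and, since $\gamma$ is connected, some line spans a time of order $|\delta|$. So (P3)
applies. The exponential in $\Phi$ is bounded on the support of each term on the right of \eqref{eq:polar}, because $\xi(I)\nu(I)\ge0$.
Integrating $\Phi$ against \eqref{eq:polar}, we get for $\tau>0$
\[
\tau^{n-1}\int_{\lambda_j\ge0,\;\sum\lambda_j=1}\Phi(\tau\lambda)\,d^{n-1}\lambda
=\sum_k\int_{\R^{n-1}}\Phi(\delta)\Big|_{\delta_k=\tau-\sum_{j\ne k}\delta_j}\;\prod_{j\ne k}\Theta(a_j-a_k,\delta_j)\,d\delta_j .
\]
Both sides are continuous for $0\le\im\tau\le\beta$ and holomorphic in the interior. Hence they agree at $\tau=i\beta$.

At that point the left hand side is $i^{n-1}$ times the integral of $e^{i\sum\nu_ju_j}\psi\Av\M^h_\gamma$ over the spatial variables and
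over $0=u_1<u_2<\dots<u_n<\beta$. In the $k$-th term on the right, $z_j^0=t_j$ for $j\le k$ and $z_j^0=t_j+i\beta$ for $j>k$, with real
$t_j$. The exponential does not see the shift, since $e^{i\beta\nu_j}=1$. The periodicity of $\M^h_\gamma$ implies, by analytic
continuation, that $\W_{\mathrm{id}}(z)=\W_{\pi_k}(t)$ with $\pi_k=(k+1,\dots,n,1,\dots,k)$. The $\delta_j$ with $j\neq k$ are the
consecutive time differences for $\pi_k$, and the $a_j-a_k$ are its partial sums of $\xi$. So the $k$-th term is the integral, at $t_1=0$,
of $(-1)^{n-1}e^{\sum\nu_jt_j}$ times the term $\pi_k$ of \eqref{eq:rexplicit}.

We sum over the permutations with $\pi(1)=1$. On the left we obtain all the orders of $u_2,\dots,u_n$, and on the right every permutation
exactly once. By time translation invariance we may replace $u_1=0$ by the average over $u_1$, and $t_1=0$ by the integral against
$\varphi$. This proves \eqref{eq:freq} for the averaged contribution of $\gamma$, with $r_\xi$ on the right, for regular $s$ and fixed
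$h_v$.

By \eqref{eq:support}, the test function on the right may be cut off smoothly where $\sum\nu_jt_j>1$. It is then bounded with all
derivatives and compactly supported in $x_1$. By \eqref{eq:rth}, Proposition \ref{pr:estimates}(c) and Lemma \ref{le:euclid}, both sides
are holomorphic on $\Dom$ and converge as $h\to1$. We continue in $s$, take this limit, apply $\Ev$ and sum over $\gamma$. Since
$\M_\gamma$ is continuous in $\mu$, the left hand side converges as $\epsilon\to0$. This is the second claim.

If $\nu$ is generic we take $\xi=\nu$. Then \eqref{eq:support} gives $\sum\nu_jt_j\le-\frac{2\pi}\beta\max_{i,j}|t_i-t_j|$ on the support.
Near the support, the test function therefore agrees with a Schwartz function, and Theorem \ref{th:real} yields \eqref{eq:freq}.
\end{proof}

\subsection{General time-ordered products and computational rules}\label{sec:rules}

\begin{proposition}\label{pr:scheme}
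Let $\widetilde T$ be any system of time-ordered products. Its Wightman functions in the state \eqref{eq:state} are the Wightman functions
for the products \eqref{eq:T}, with $\mathcal L_I$ and the $O_j$ replaced by formal series of monomials which do not depend on $\beta$ or on
the cut-offs. The functions $G_\I$ for $\widetilde T$ differ from those obtained by this replacement only by contact terms. The coefficients
of these terms are again correlation functions for \eqref{eq:T}.
\end{proposition}

\begin{proof}
Let $Z$ be as in \eqref{eq:Z}. It does not involve $\beta$. The coefficients of $Z(V)$ are polynomials in the $g_a$ and their derivatives.
Hence $Z(V)$ is admissible, and an adiabatic limit for $V$ is one for $Z(V)$. The limiting Lagrangian is obtained by replacing each $g_a$
with $c_a$. Since $Z$ is local and commutes with translations,
\[
\widetilde U(t)=S(Z(V))^{-1}\star S(Z(V)_t),\qquad
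\widetilde S(V)^{-1}\star\widetilde S(V+J)=S(Z(V))^{-1}\star S\big(Z(V+J)\big).
\]
The first identity says that $\widetilde T$ and $V$ define the same state as \eqref{eq:T} and $Z(V)$. We expand the second in $J$. The part of
$Z(V+J)-Z(V)$ which is linear in $J$ renormalises the $O_j$, and the higher parts give the contact terms.
\end{proof}

The three theorems therefore apply to every renormalisation prescription, with the same finite counterterms in all three descriptions. They give
two equivalent sets of rules for $\omega^{\beta,V}$, in which neither $\chi$ nor $K$ appears.
\begin{enumerate}
\item {\it Imaginary time.} Draw the connected graphs. Give each line the propagator \eqref{eq:C}, subtracting the vacuum value from tadpoles,
and give each internal vertex the factor $-c_v$. Conserve the Matsubara frequency and the spatial momentum at every elementary vertex. Sum and
integrate over the loops, continue in $s$ and apply $\Ev$. Theorems \ref{th:matsubara} and \ref{th:freq} relate the result to real times.
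\item {\it Real time.} Draw the same graphs, and average the mass of each line with $\rho_\epsilon$. Conserve the four-momentum at every vertex,
renormalise with $\Ev$ and sum over the branches. Only then let $\epsilon\to0$.
\end{enumerate}

\section{A computation with a quadratic interaction}\label{sec:example}

Let $\mathcal L_I=\lambda\phi^2/2$, and consider the time-ordered two-point function at first order. This is the example used in \cite{BDP20} to
show that $U(i\beta)$ cannot be dropped at a sharp mass. The computation below is the familiar mass derivative formula \cite{FMUO84,Ge99}. We
repeat it to show where the missing term reappears.

Let $\mathsf n=(e^{\beta|p^0|}-1)^{-1}$ and
\[
\mathsf f(p)=\int\frac{-i\rho(\mu^2)\,d\mu^2}{p^2+\mu^2-i0},\qquad\mathsf f+\bar{\mathsf f}=2\pi\rho(-p^2).
\]
The averaged time-ordered propagator is $\mathsf f+\mathsf n(\mathsf f+\bar{\mathsf f})$. The product of the two Wightman propagators is
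$\mathsf n(1+\mathsf n)(\mathsf f+\bar{\mathsf f})^2$. The two branches give
\[
-i\lambda\Big[\big(\mathsf f+\mathsf n(\mathsf f+\bar{\mathsf f})\big)^2-\mathsf n(1+\mathsf n)(\mathsf f+\bar{\mathsf f})^2\Big]
=-i\lambda\big[\mathsf f^2+\mathsf n(\mathsf f^2-\bar{\mathsf f}^2)\big].
\]
Each term on the left diverges as $\rho\to\delta_{m^2}$. The right hand side converges to
\[
\lambda\,\partial_{m^2}\Big(\frac{-i}{p^2+m^2-i0}+2\pi\,\mathsf n\,\delta(p^2+m^2)\Big).
\]
At equal times, with $w=\sqrt{\mathbf p^2+m^2}$ and $\mathsf n$ evaluated at $|p^0|=w$, this equals
\[
\lambda\,\partial_{m^2}\frac{1+2\mathsf n}{2w}
=-\lambda\Big(\frac{1+2\mathsf n}{4w^3}+\frac{\beta\,\mathsf n(1+\mathsf n)}{2w^2}\Big)
=-\frac\lambda\beta\sum_{\nu\in\frac{2\pi}\beta\Z}\frac1{(\nu^2+w^2)^2}.
\]
The last expression is the Matsubara amplitude. The term proportional to $\mathsf n(1+\mathsf n)$ is the one which in \cite{BDP20} is produced by
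$U(i\beta)$. With averaged masses it comes from the two real branches alone.

\end{document}
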